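\documentclass[12pt, reqno]{amsart}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
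\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Phantom categories and irrational conic bundles]{Phantom Categories and Irrational Conic Bundle Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an irrational, rationally connected, smooth projective threefold whose derived category decomposes into an exceptional collection and a phantom. Like Sarkisov's examples, it is a conic bundle whose discriminant is a smooth curve of genus one. For a conic bundle of Artin--Mumford type blown up in one rational curve, we obtain a similar decomposition, with a quasi-phantom whose Grothendieck group is $\bZ/2\bZ$. Both results rest on an equivalence between the Kuznetsov component of the conic bundle and the derived category of a Dolgachev or Enriques surface.
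\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. A non-zero admissible subcategory of $\Db(X)$ is a \emph{quasi-phantom} if its Hochschild homology vanishes and its Grothendieck group is finite. It is a \emph{phantom} if the latter group vanishes too. A folklore conjecture attributed to Orlov predicts that $X$ is rational whenever $\Db(X)$ has a full exceptional collection. Counterexamples have recently appeared \cite{SI}, but to our knowledge the conjecture is open for threefolds.

The natural test cases in dimension three are the irrational conic bundles with trivial intermediate Jacobian found by Artin and Mumford \cite{AM} and by Sarkisov \cite{Sar}. Cheltsov, Katzarkov and Przyjalkowski proposed that a phantom accounts for the irrationality of Sarkisov's example (see \cite[Conjecture 4.23]{CKP} and the surrounding discussion). Since rational surfaces can contain phantoms \cite{Kra}, the mere presence of one says nothing about rationality. What remains is the question of whether a phantom can be \emph{all} that separates an irrational, rationally connected threefold from having a full exceptional collection.

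We show that it can. We work with two families of conic bundles $\pi\colon X\to R$, where $R$ is a rational elliptic surface and the discriminant $\Delta\in|-mK_R|$ is a union of smooth fibres:
\begin{enumerate}
\item \textbf{Sarkisov type:} $m\geq 3$ is odd, $R$ has one multiple fibre, of multiplicity $m$, and $\Delta$ is a single fibre;
\item \textbf{Artin--Mumford type:} $m=2$, $R$ has no multiple fibre, and $\Delta$ consists of two fibres. These are the strict transforms of two plane cubics.
\end{enumerate}
In both cases the \emph{Kuznetsov component} $\cA_X$ is defined by
\[
\Db(X)=\langle \cA_X,\pi^*\Db(R)\rangle .
\]
We prove the following.

\begin{maintheorem}[= Theorem \ref{thm:phantom}]\label{thm:A}
There is a conic bundle $X$ of Sarkisov type with $m=3$ which is rationally connected and irrational, and which admits a semiorthogonal decomposition
\[
\Db(X)=\langle \cP,E_1,\dots,E_{24}\rangle
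\]
where the $E_i$ are exceptional objects and $\cP$ is a universal phantom.
\end{maintheorem}

\begin{maintheorem}[= Theorem \ref{thm:quasiphantom}]\label{thm:B}
There is a conic bundle $X$ of Artin--Mumford type, and a smooth rational curve $C\subset X$, such that the blow-up $Y$ of $X$ along $C$ admits a semiorthogonal decomposition
\[
\Db(Y)=\langle \cQ,E_1,\dots,E_{26}\rangle
\]
where the $E_i$ are exceptional objects and $\cQ$ is a quasi-phantom with $K_0(\cQ)\simeq\bZ/2\bZ$. The threefold $Y$ is rationally connected and not stably rational.
\end{maintheorem}

There is one such $X$ for each elliptic fibration on a very general Enriques surface.

\subsection*{Sketch of the proof}
We start from an elliptic surface $S$ with two multiple fibres, of multiplicities $2$ and $m$. It is an Enriques surface for $m=2$, and a Dolgachev surface for odd $m$. Over its orbifold base, $S$ becomes a family of integral curves, and we form the relative Jacobian $\cR$ of degree $2$. The stabiliser of an orbifold point acts on the fibre of $\cR$ by twice a translation. An odd multiplicity therefore survives as a multiple fibre, whereas a double fibre turns into a branch divisor: $\cR$ is the square root stack of a rational surface $R$ along $\Delta$.

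The universal sheaf gives a quaternion Azumaya algebra $\Lambda$ on $\cR$. In Section \ref{sec:families} we build $X$ from the norm form of $\Lambda$, and in Theorem \ref{thm:kuznetsov} we show that
\[
\Db(S)\simeq\Db(\cR,\Lambda)\simeq\cA_X .
\]
Theorem \ref{thm:A} follows by transporting the exceptional collection of Cho and Lee \cite{CL} from $S$ to $X$.

An Enriques surface has no exceptional collection of length $12$ \cite{Via}, so Theorem \ref{thm:B} needs a further step. We find a rational curve $C\subset X$ with a line bundle whose projection to $\cA_X$ is the skyscraper sheaf of a node of a singular fibre of $S$. Blowing up $C$ glues an exceptional object to $\Db(S)$ along this sheaf (Lemma \ref{lem:gluing}). In the glued category we write down an exceptional collection of length $13$ (Proposition \ref{prop:thirteen}).

\subsection*{Relation to previous work}
Phantoms were first constructed in \cite{BBKS,GO}. Multiplying the surfaces of \cite{BBKS,CL,Kra} by $\bP^1$ gives threefolds with a decomposition as in Theorem \ref{thm:A}, but each of these is either rational or not rationally connected. We know of no earlier irrational, rationally connected threefold whose derived category is generated by an exceptional collection and a quasi-phantom.

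The closest precedent for Theorem \ref{thm:kuznetsov} is the link between Artin--Mumford double solids and Reye congruences, which are nodal Enriques surfaces \cite{IK,HT}. Our argument is different, and applies to general Enriques surfaces and to Dolgachev surfaces. It combines Fourier--Mukai transforms along genus one fibrations \cite{Bri,Cal,BK} with the correspondence between orders and root stacks \cite{CI,Kuz}. Vial showed that the numerical obstruction on an Enriques surface disappears after a blow-up \cite{Via}. The numerical pattern of our thirteen objects is that of a toric system in the sense of Hille and Perling \cite{HP}, with the positive cone reversed as in \cite{Kra}.

\begin{remark*}
We do not decide Orlov's conjecture for threefolds. Nor do we treat the particular conic bundle of \cite[Conjecture 4.23]{CKP}; see Section \ref{sec:open}. Theorem \ref{thm:A} quotes two recent preprints: \cite{CKPZ} for irrationality, and \cite{LZ} for the non-vanishing of $\cP$. Theorem \ref{thm:B} uses neither.
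\end{remark*}

\subsection*{Notation and conventions}
The ground field is $\bC$. Functors between derived categories are derived. Modules over a sheaf of algebras are right modules unless stated otherwise.

\section{Background}

\subsection{Semiorthogonal decompositions}
Grothendieck groups and Hochschild homology are additive in semiorthogonal decompositions \cite{KuzHH}. For an exceptional object $E$, the right mutation of an object $G$ is given by the triangle
\[
\bR_E G\to G\to \Hom^\bullet(G,E)^\vee\otimes E .
\]
If $\langle\cB,E\rangle$ is semiorthogonal, then $\bR_E$ is fully faithful on $\cB$ and $\langle\cB,E\rangle=\langle E,\bR_E\cB\rangle$.

\begin{theorem}[\cite{Orl}]\label{thm:blowup}
Let $\sigma\colon Y\to X$ be the blow-up of a smooth projective variety along a smooth subvariety $C$ of codimension two. Let $i\colon D\to Y$ be the exceptional divisor and $\tau\colon D\to C$ its projection. Then $\sigma^*$ and $i_*\tau^*$ are fully faithful, and
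\[
\Db(Y)=\langle\sigma^*\Db(X),\,i_*\tau^*\Db(C)\rangle .
\]
\end{theorem}

In particular, a rational surface $R$ with $K_R^2=0$ has a full exceptional collection of length $12$.

A phantom $\cP\subset\Db(X)$ is \emph{universal} if $K_0(\cP\boxtimes\Db(W))=0$ for every smooth projective variety $W$.

\begin{theorem}[{\cite[Sections 2 and 4]{GO}}]\label{thm:universal}
Let $S$ be a smooth projective surface with $p_g=q=0$, with $\Pic S$ torsion-free and $\mathrm{CH}_0(S)\simeq\bZ$. Then the integral Chow motive of $S$ is of Lefschetz type, and every phantom in $\Db(S)$ is universal.
\end{theorem}

\subsection{Conic bundles}
Let $V$ be a vector bundle of rank $3$ on a smooth projective surface $R$, and let $Q\colon V\to L$ be a nowhere zero quadratic form with values in a line bundle. Its zero locus is a flat conic bundle $\pi\colon X\to R$. The even Clifford algebra $\cB_0$ is locally free of rank $4$. It is generated by $V\otimes V\otimes L^{-1}$ subject to the relations
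\begin{equation}\label{eq:clifford}
v\otimes v\otimes\lambda=\lambda Q(v),\qquad
(u\otimes v\otimes\lambda)(v\otimes w\otimes\mu)=\lambda Q(v)\,(u\otimes w\otimes\mu).
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2 and its proof]{Kuz}}]\label{thm:quadric}
There is a vector bundle $\cE$ of rank $2$ on $X$, with a left action of $\pi^*\cB_0$, such that the functor
\[
\Psi\colon\Db(R,\cB_0)\to\Db(X),\qquad M\mapsto\pi^*M\otimes_{\pi^*\cB_0}\cE
\]
is fully faithful, and $\Db(X)=\langle\Psi\Db(R,\cB_0),\pi^*\Db(R)\rangle$.
\end{theorem}

The conic bundle is \emph{standard} if $X$ is smooth and its Picard rank exceeds that of $R$ by one.

\begin{theorem}\label{thm:irrational}
Let $X\to R$ be a standard conic bundle over a rational surface, whose discriminant $\Delta$ has $c\geq1$ connected components.
\begin{enumerate}
\item \textup{(\cite{AM,Zag})} The torsion subgroup of $H^3(X,\bZ)$ is $(\bZ/2\bZ)^{c-1}$. If $c\geq2$, then $X$ is not stably rational.
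\item \textup{(\cite{Sar})} If $|4K_R+\Delta|\neq\emptyset$, then $X$ is not rational.
\item \textup{(\cite[Corollary 4.3]{CKPZ})} If $|2K_R+\Delta|\neq\emptyset$, then $X$ is not rational.
\end{enumerate}
\end{theorem}

\subsection{Elliptic surfaces}
Throughout, $m$ is either $2$ or an odd integer $\geq3$.

\begin{definition}
An \emph{elliptic surface of type $(2,m)$} is a smooth projective surface $S$ with $\chi(\cO_S)=1$, together with a relatively minimal genus one fibration $f\colon S\to\bP^1$ having exactly two multiple fibres, of multiplicities $2$ and $m$. We call it \emph{ordinary} if the multiple fibres have smooth reduction, and every other singular fibre is irreducible with one node.
\end{definition}

Such a surface has $p_g=q=0$ and Euler number $12$, so $\HH_\bullet(S)=\bC^{12}$ is concentrated in degree zero. It is simply connected if $m$ is odd, and an Enriques surface if $m=2$. We have $\mathrm{CH}_0(S)\simeq\bZ$ by \cite{BKL}, and hence
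\begin{equation}\label{eq:K0}
K_0(S)\simeq\bZ^{12}\quad(m\text{ odd}),\qquad
K_0(S)\simeq\bZ^{12}\oplus\bZ/2\bZ\quad(m=2).
\end{equation}
Every elliptic surface of type $(2,m)$ has arbitrarily small deformations which are ordinary of the same type \cite[Part II, \S1]{Moi}.

\begin{theorem}[\cite{AK,BK}]\label{thm:FM}
Let $Z\to U$ be a flat projective morphism from a smooth surface to a smooth curve, with integral fibres of arithmetic genus one and a section $o$. Let $I$ be the ideal of the diagonal in $Z\times_UZ$, and put $\cU=I\otimes\pr_1^*\cO(3o)$.
\begin{enumerate}
\item The sheaf $\cU$ is flat over both factors. It identifies the second factor with the relative moduli space of torsion-free sheaves of rank $1$ and Euler characteristic $2$.
\item The functor $G\mapsto\pr_{2*}(\pr_1^*G\otimes\cU)$ is an autoequivalence of $\Db(Z)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cholee}\leavevmode
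\begin{enumerate}
\item \textup{(\cite{CL})} There is an elliptic surface of type $(2,3)$ with an exceptional collection of $12$ line bundles.
\item \textup{(\cite{LZ})} A smooth projective surface with a full exceptional collection of line bundles is rational.
\end{enumerate}
\end{theorem}

\subsection{Enriques surfaces}\label{sec:enriques}
Our references here are \cite[Chapter VIII]{BHPV} and \cite{CD}. Let $S$ be an Enriques surface. A \emph{half-fibre} is a divisor $F$ such that $2F$ is a fibre of an elliptic fibration. The lattice $\Num(S)$ is even and unimodular of signature $(1,9)$, and its isometry group is transitive on primitive isotropic vectors. It contains vectors $h,f_1,\dots,f_{10}$ with
\begin{equation}\label{eq:isotropic}
f_i^2=0,\qquad f_i\cdot f_j=1\ \ (i\neq j),\qquad h\cdot f_i=3,\qquad h^2=10 .
\end{equation}
We say $S$ is \emph{unnodal} if it contains no smooth rational curve, as is the case for general $S$.

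\begin{lemma}\label{lem:cohomology}
Let $M$ be a line bundle on an unnodal Enriques surface $S$, and let $F$ be a half-fibre.
\begin{enumerate}
\item If $M^2=-2$, then $H^\bullet(S,M)=0$.
\item If $M^2=0$ and $M\cdot F=1$, or if $M$ is numerically equivalent to $F$, then $M\simeq\cO_S(H)$ for a half-fibre $H$, and $H^\bullet(S,M)=\bC[0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every effective divisor on $S$ is nef. In case (1), neither $M$ nor $K_S-M$ is therefore effective, and $\chi(M)=0$. In case (2), $M$ is primitive and isotropic, and it is effective by Riemann--Roch. A primitive nef isotropic divisor is a half-fibre. A half-fibre has $h^0=1$, $h^2=0$ and $\chi=1$.
\end{proof}

\section{The families and their associated elliptic surfaces}\label{sec:families}

Fix an ordinary elliptic surface $f\colon S\to\bP^1$ of type $(2,m)$. In this section we attach a conic bundle to it.

\subsection{The base}
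Let $\cC$ be the root stack of $\bP^1$ of orders $2$ and $m$ at the two points below the multiple fibres. Then $f$ lifts to a morphism $S\to\cC$. For an \'etale morphism $U\to\cC$ from an affine curve, $S_U=S\times_\cC U$ is a smooth surface, flat and projective over $U$ with integral fibres. We call $U$ a \emph{small chart} if $S_U\to U$ has a section. Small charts cover $\cC$.

Near an orbifold point of order $n$ with local coordinate $t$ on $\bP^1$, we have $\cC=[U/\mu_n]$, where $U$ is given by $s^n=t$. The central fibre of $S_U$ is a smooth curve $E$ of genus one. The group $\mu_n$ acts freely on $S_U$, since $[S_U/\mu_n]$ is an open subset of $S$. A generator thus acts on $E$ as the translation $t_\xi$ by a point $\xi$ of order $n$.

Let $\cR_U$ be the relative moduli space of torsion-free sheaves of rank $1$ and Euler characteristic $2$ on $S_U\to U$ \cite{AK}. Its formation commutes with base change, so these spaces descend to a Deligne--Mumford stack $\cR$, representable and proper over $\cC$. By Theorem \ref{thm:FM}(1), we have $\cR_U\simeq S_U$ on small charts, so $\cR$ is smooth. Let $\rho\colon\cR\to R$ be its coarse space.

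\begin{lemma}\label{lem:base}
The space $R$ is a smooth projective rational surface with $K_R^2=0$. Let $\Delta\subset R$ be the union of the fibres over those points of $\bP^1$ where $f$ has multiplicity $2$. Then $\Delta$ is a smooth member of $|-mK_R|$, and $\cR$ is the square root stack of $R$ along $\Delta$.
\end{lemma}

\begin{proof}
Non-trivial stabilisers can only occur over the two orbifold points. There the fibre of $\cR_U$ is $\Pic^2(E)$, on which $t_\xi$ acts as translation by $\pm2\xi$. If $n$ is odd, this action is free. Then $\cR=R$ near the fibre, which has multiplicity $n$ in $R$. If $n=2$, the action fixes the divisor $\{s=0\}$ pointwise. Then the quotient is smooth, the fibre $\{t=0\}$ in $R$ is reduced and isomorphic to $\Pic^2(E)$, and $\cR$ is the square root stack along it.

So $R$ is a smooth proper algebraic space of dimension two, and hence projective. The genus one fibration $R\to\bP^1$ has irreducible fibres, twelve of which are nodal. Thus $K_R^2=0$ and $\chi(\cO_R)=1$. By the canonical bundle formula, $-K_R$ is the class of a fibre if $m=2$, and the class of the reduced multiple fibre if $m$ is odd. In both cases $\Delta\in|-mK_R|$. All plurigenera of $R$ vanish, so $q(R)=0$, and $R$ is rational by Castelnuovo's criterion.
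\end{proof}

\subsection{The Azumaya algebra}
Over a small chart there is a universal sheaf $\cU$ on $S_U\times_U\cR_U$. The sheaves it parametrises have positive degree, so their $H^1$ vanishes and $\cW=\pr_{2*}\cU$ is locally free of rank $2$. Put
\[
\Lambda=\mathcal{E}nd(\cW),\qquad \cK=\cU\otimes\pr_2^*\cW^\vee .
\]
Twisting $\cU$ by a line bundle from $\cR_U$ leaves both sheaves unchanged, and the automorphisms of $\cU$, being scalars, act trivially on them. They therefore descend to an Azumaya algebra $\Lambda$ on $\cR$ and a $\pr_2^*\Lambda$-module $\cK$ on $S\times_\cC\cR$. We write
\[
\mathsf h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\mathsf f=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:local}
Formally near a point over $\Delta$, the stack $\cR$ is the quotient of the spectrum of $\bC[[s,w]]$ by $s\mapsto-s$. The algebra $\Lambda$ is $\Mat_2(\bC[[s,w]])$, on which $\mu_2$ acts by $s\mapsto-s$ together with conjugation by $\mathsf h$.
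\end{lemma}

\begin{proof}
The first claim is part of Lemma \ref{lem:base}. Let the point be $L\in\Pic^2(E)$. The fibre of $\Lambda$ at $L$ is $\End H^0(E,L)$, and $\mu_2$ acts on it through the projective transformation of $|L|$ induced by $t_\xi$. If this transformation were trivial, then $t_\xi$ would be the covering involution of the double cover $E\to\bP^1$ given by $L$. This is impossible, as $t_\xi$ has no fixed points. So the transformation has order two, and is conjugate to $\mathsf h$.

The scheme of algebra isomorphisms $\Lambda\simeq\Mat_2$ is smooth over $\bC[[s,w]]$, and we have just found a $\mu_2$-fixed point of its closed fibre. Since $\mu_2$ is linearly reductive, this point extends to an equivariant section.
\end{proof}

\subsection{The conic bundle}
Let $\cD\subset\cR$ be the divisor with $2\cD=\rho^*\Delta$, and let $\Lambda_0\subset\Lambda$ be the trace-free part. The square of a section of $\Lambda_0$ is a scalar, so we obtain a quadratic form
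\[
Q\colon V\coloneqq\rho_*\big(\Lambda_0(\cD)\big)\longrightarrow\cO_R(\Delta),\qquad Q(v)=v^2 .
\]

\begin{proposition}\label{prop:conic}
The form $Q$ defines a flat conic bundle $\pi\colon X\to R$ with smooth total space and discriminant $\Delta$. Its even Clifford algebra is isomorphic to $\rho_*\Lambda$.
\end{proposition}

\begin{proof}
The assignment $u\otimes v\otimes\lambda\mapsto\lambda uv$ respects the relations \eqref{eq:clifford}, so it defines an algebra homomorphism $\cB_0\to\rho_*\Lambda$. All the claims can now be checked on completed local rings.

At a point of $\Delta$ we use Lemma \ref{lem:local}, with $t=s^2$. Over $\bC[[t,w]]$, the module $V$ has the basis $\mathsf h,\ s^{-1}\mathsf e,\ s^{-1}\mathsf f$, and
\[
Q(x\mathsf h+ys^{-1}\mathsf e+zs^{-1}\mathsf f)=t^{-1}(tx^2+yz).
\]
Thus $X$ has the equation $tx^2+yz=0$. It is smooth and flat over the base, with discriminant $t=0$. The algebra $\cB_0$ has the basis
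\[
1,\qquad \mathsf h\otimes s^{-1}\mathsf e\otimes t,\qquad
\mathsf h\otimes s^{-1}\mathsf f\otimes t,\qquad
s^{-1}\mathsf e\otimes s^{-1}\mathsf f\otimes t .
\]
Its image is $1,\ s\mathsf e,\ -s\mathsf f,\ \mathsf{ef}$, which is a basis of $\rho_*\Lambda$. Away from $\Delta$, the same computation applies with $s=t=1$.
\end{proof}

\begin{definition}
We call $\pi\colon X\to R$ the conic bundle \emph{associated with} $S$. By Lemma \ref{lem:base}, it is of Sarkisov type if $m$ is odd, and of Artin--Mumford type if $m=2$.
\end{definition}

\section{The Kuznetsov component is the elliptic surface}

The purpose of this section is the following identification.

\begin{theorem}\label{thm:kuznetsov}
Let $S$ be an ordinary elliptic surface of type $(2,m)$, and let $\pi\colon X\to R$ be the associated conic bundle. There is a fully faithful functor $\Theta\colon\Db(S)\to\Db(X)$ such that
\[
\Db(X)=\langle\Theta\Db(S),\pi^*\Db(R)\rangle .
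\]
\end{theorem}

\begin{proof}
Take $\Theta=\Psi\circ\rho_*\circ\Phi$, where $\Psi$ comes from Theorem \ref{thm:quadric} and Proposition \ref{prop:conic}, and $\Phi$ and $\rho_*$ are the equivalences of Propositions \ref{prop:FM} and \ref{prop:morita} below.
\end{proof}

\subsection{From the surface to the root stack}

\begin{proposition}\label{prop:FM}
The functor
\[
\Phi\colon\Db(S)\to\Db(\cR,\Lambda),\qquad G\mapsto\pr_{2*}(\pr_1^*G\otimes\cK)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Both projections from $S\times_\cC\cR$ are representable, proper and flat, with Gorenstein fibres. On quasi-coherent derived categories, $\Phi$ therefore has the right adjoint
\[
\Phi^!=\pr_{1*}\,\mathcal{H}om_{\pr_2^*\Lambda}(\cK,\pr_2^!(-)).
\]
On bounded coherent complexes, the two functors and the adjunction maps commute with \'etale base change on $\cC$. Over a small chart, $\Phi$ is the equivalence of Theorem \ref{thm:FM}(2) followed by the Morita equivalence $-\otimes\cW^\vee$. Hence, over each small chart, $\Phi^!$ preserves bounded coherent complexes and both adjunction maps are isomorphisms. These properties are \'etale local, so they hold globally.
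\end{proof}

\subsection{From the root stack to the Clifford algebra}

\begin{proposition}\label{prop:morita}
The functor $\rho_*\colon\Coh(\cR,\Lambda)\to\Coh(R,\rho_*\Lambda)$ is an equivalence.
\end{proposition}

\begin{proof}
The functor is exact, and has the left adjoint $M\mapsto\rho^*M\otimes_{\rho^*\rho_*\Lambda}\Lambda$. The unit is an isomorphism for $M=\rho_*\Lambda$, and hence for all $M$ by taking local presentations. The kernel and cokernel of the counit are then killed by $\rho_*$. It remains to see that $\rho_*$ kills no non-zero module.

This is clear away from $\Delta$. In the local model of Lemma \ref{lem:local}, $\rho_*$ takes an equivariant module to its invariant part. Right multiplication by the invertible matrix $\mathsf e+\mathsf f$ exchanges the invariant and anti-invariant parts. So if the first vanishes, the module vanishes.
\end{proof}

\subsection{Birational properties}

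\begin{proposition}\label{prop:birational}
The conic bundle $X\to R$ is standard. The threefold $X$ is rationally connected and irrational, with $b_3(X)=0$. If $m$ is odd, then $H^3(X,\bZ)=0$. If $m=2$, then $X$ is not stably rational.
\end{proposition}

\begin{proof}
A conic bundle over a rational surface is rationally connected \cite{GHS}. By Theorem \ref{thm:kuznetsov}, $\HH_\bullet(X)=\bC^{24}$ is concentrated in degree zero. The Hochschild--Kostant--Rosenberg theorem gives $h^{p,q}(X)=0$ for $p\neq q$, and $2+2b_2(X)=24$. So $b_3(X)=0$ and $X$ has Picard rank $11$. As $R$ has Picard rank $10$, the conic bundle is standard.

The remaining claims follow from Theorem \ref{thm:irrational}. Part (1) gives the statements on $H^3(X,\bZ)$ and on $m=2$. Since $-K_R$ is effective and $\Delta\in|-mK_R|$, part (2) gives irrationality for $m\geq5$, and part (3) gives it for $m=3$.
\end{proof}

\section{Exceptional collections}

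We now produce the exceptional collections needed for the two families.

\subsection{Sarkisov type}

\begin{proposition}\label{prop:dolgachev}
There is an ordinary elliptic surface $S$ of type $(2,3)$ with a semiorthogonal decomposition
$\Db(S)=\langle\cP,L_1,\dots,L_{12}\rangle$,
where the $L_i$ are line bundles and $\cP$ is a universal phantom.
\end{proposition}

\begin{proof}
Start with the surface of Theorem \ref{thm:cholee}(1). Since $p_g=0$, its line bundles extend to all small deformations, and these deformations are projective. By semicontinuity the collection stays exceptional. We may therefore assume that $S$ is ordinary. The orthogonal $\cP$ has $\HH_\bullet(\cP)=0$, and $K_0(\cP)=0$ by \eqref{eq:K0}. It is non-zero by Theorem \ref{thm:cholee}(2), as $S$ has Kodaira dimension one. It is universal by Theorem \ref{thm:universal}.
\end{proof}

\subsection{Artin--Mumford type}
We first record the generality conditions that we use.

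\begin{lemma}\label{lem:general}
Let $S$ be a very general Enriques surface, and let $f\colon S\to\bP^1$ be an elliptic fibration with half-fibre $F$. Then $S$ is unnodal, $f$ is ordinary, and no half-fibre $H$ with $H\cdot F=1$ passes through a node of a fibre of $f$.
\end{lemma}

\begin{proof}
We may assume that $S$ is unnodal. Half-fibres $H$ with $H\cdot F=1$ exist by Section \ref{sec:enriques}. Each of them gives a Horikawa model \cite[VIII.18]{BHPV}: the K3 cover of $S$ is the double cover of $\bP^1\times\bP^1$ branched along the curve
\[
b(x,y)=\sum_{\substack{0\leq i,j\leq4\\ i+j\text{ even}}}a_{ij}x^iy^j=0,
\qquad a_{00}a_{04}a_{40}a_{44}\neq0 .
\]
Here $f$ is given by $x^2$, its half-fibres lie over $x=0$ and $x=\infty$, and $H$ lies over $y=0$ or $y=\infty$. The polynomials $b$ form an open subset of $\bP^{12}$. The torus $(\bC^*)^2$ acts on it with finite stabilisers, without changing the surface. Enriques surfaces have ten moduli, so a proper closed invariant subset contains no model of a very general $S$. It thus suffices to check the claims for a general $b$.

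The quartics $b(0,y)$ and $b(\infty,y)$ then have simple roots. For fixed $x_0\neq0,\infty$, the linear map $b\mapsto b(x_0,y)$ onto binary quartics is surjective. A triple root, or two double roots, therefore imposes two conditions on $b$, and occurs for no $x_0$ when $b$ is general. So $f$ is ordinary. A node over $y=0$ would give a common root $x\neq0,\infty$ of
\[
b(x,0)=a_{00}+a_{20}x^2+a_{40}x^4\quad\text{and}\quad
\partial_yb(x,0)=a_{11}x+a_{31}x^3 .
\]
There is none for general $b$. The case $y=\infty$ is symmetric.
\end{proof}

For the rest of the section, $S$, $f$ and $F$ are as in Lemma \ref{lem:general}, and $\pi\colon X\to R$ is the associated conic bundle. Let $p\in S$ be the node of a singular fibre of $f$. Let $\Gamma\subset R$ be the fibre over $f(p)$, and let $\nu\colon\bP^1\to\Gamma$ be its normalisation.

The nodal curve $\Gamma$ is disjoint from $\Delta$, so $X\times_R\bP^1\to\bP^1$ is a geometrically ruled surface. Choose a section whose values at the two preimages of the node have distinct images in $X$. Since $\nu$ is an immersion, this section embeds $\bP^1$ as a smooth rational curve $C\subset X$. Let $\sigma\colon Y\to X$ be the blow-up along $C$.

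\begin{lemma}\label{lem:gluing}
There is a line bundle $N$ on $C$ such that the exceptional object $P=i_*\tau^*N\in\Db(Y)$ satisfies
\[
\Hom^\bullet(P,\sigma^*\Theta G)=0,\qquad
\Hom^\bullet(\sigma^*\Theta G,P)\simeq\Hom^\bullet(G,\cO_p),
\]
functorially in $G\in\Db(S)$.
\end{lemma}

\begin{proof}
For any $N$, Theorem \ref{thm:blowup} shows that $P$ is exceptional and gives the first formula. We have $\sigma_*P\simeq N$, viewed as a sheaf on $X$. By adjunction,
\[
\Hom^\bullet(\sigma^*\Theta G,P)\simeq\Hom^\bullet\big(\rho_*\Phi G,\ \pi_*(\cE^\vee\otimes N)\big).
\]
Since $\rho_*\Phi$ is an equivalence, it suffices to choose $N$ so that $\pi_*(\cE^\vee\otimes N)\simeq\rho_*\Phi(\cO_p)$.

Near $\Gamma$ we have $\cR=R$ and $\cB_0=\Lambda$. A small chart identifies $\Gamma$ with the fibre of $f$ through $p$, and $\Lambda|_\Gamma$ with $\mathcal{E}nd(\cW|_\Gamma)$. The sheaf $\cU$ of Theorem \ref{thm:FM} is flat over the first factor. Its restriction to $\{p\}\times\Gamma$ is the ideal of the node, which is $\nu_*\cO(-2)$. Hence
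\[
\rho_*\Phi(\cO_p)\simeq\cW^\vee\otimes\nu_*\cO(-2).
\]
On the other hand, $\cE^\vee|_C\otimes N$ is a $\nu^*\Lambda$-module on $C\simeq\bP^1$ which is locally free of rank $2$. By Morita equivalence it is $\nu^*\cW^\vee\otimes\cO(d)$ for some $d$, and so
\[
\pi_*(\cE^\vee\otimes N)\simeq\cW^\vee\otimes\nu_*\cO(d).
\]
Raising the degree of $N$ by one raises $d$ by one. We take the $N$ for which $d=-2$.
\end{proof}

From now on we identify $\Db(S)$ with its image under $\sigma^*\Theta$, and put $\cT=\langle\Db(S),P\rangle$. For a line bundle $M$ on $S$ we have $\Hom^\bullet(M,P)=\bC[0]$. We write $M^-=\bR_PM$, so that there is a triangle
\begin{equation}\label{eq:minus}
M^-\to M\to P .
\end{equation}

\begin{lemma}\label{lem:homs}
For line bundles $L$ and $M$ on $S$, we have
\begin{gather*}
\Hom^\bullet(L^-,M^-)\simeq\Hom^\bullet(L^-,M)\simeq\Hom^\bullet(L,M)\simeq H^\bullet(S,M\otimes L^{-1}),\\
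\Hom^\bullet(L,M^-)\simeq H^\bullet(S,M\otimes L^{-1}\otimes I_p).
\end{gather*}
In particular, $M$ and $M^-$ are exceptional.
\end{lemma}

\begin{proof}
The first line follows from \eqref{eq:minus}, because $\Hom^\bullet(L^-,P)=0$ and $\Hom^\bullet(P,M)=0$. For the second, apply $\Hom^\bullet(L,-)$ to \eqref{eq:minus}. By the functoriality in Lemma \ref{lem:gluing}, the map $\Hom^\bullet(L,M)\to\Hom^\bullet(L,P)$ is induced by the surjection $M\to\cO_p$.
\end{proof}

\begin{proposition}\label{prop:thirteen}
The category $\cT$ contains an exceptional collection of length $13$.
\end{proposition}

\begin{proof}
Choose vectors as in \eqref{eq:isotropic} with $f_7=[F]$, and put
\[
(g_1,g_2,g_3,g_4,g_5)=(f_8,\ h-f_8-f_9,\ f_9,\ h-f_9-f_{10},\ f_{10}).
\]
The twelve classes $f_1,\dots,f_7,g_1,\dots,g_5$ are isotropic. The product of two distinct ones is $1$, except that $g_k\cdot g_{k+1}=2$. Let $I\subset\{1,\dots,7\}$ have $a$ elements, and let $J\subset\{1,\dots,5\}$ be an interval with $b\geq1$ elements. Then
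\begin{equation}\label{eq:square}
\begin{aligned}
\Big(\sum_{k\in I}f_k-\sum_{k\in J}g_k\Big)^2
&=a(a-1)-2ab+b(b-1)+2(b-1)\\
&=(a-b)^2-(a-b)-2 .
\end{aligned}
\end{equation}
This equals $-2$ if $a-b\in\{0,1\}$, and $0$ if $a-b=-1$.

Define classes in $\Num(S)$ by
\[
v_j=\sum_{k<j}(f_k-g_k),\qquad u_j=v_j+f_j\qquad(1\leq j\leq6),\qquad u_7=v_6+f_7 .
\]
Let $M_i$ and $L_j$ be any line bundles of classes $u_i$ and $v_j$. We claim that
\begin{equation}\label{eq:collection}
M_1^-,\ L_1,\ M_2^-,\ L_2,\ \dots,\ M_5^-,\ L_5,\ M_6^-,\ M_7^-,\ L_6
\end{equation}
is an exceptional collection. We check that $\Hom^\bullet$ from a later term to an earlier term vanishes. By Lemma \ref{lem:homs}, there are three cases.

\emph{Two terms of the same kind.} We have $(u_7-u_6)^2=(f_7-f_6)^2=-2$. Every other difference $u_j-u_i$ or $v_j-v_i$ with $i<j$ has the form \eqref{eq:square} with $a=b$, and so has square $-2$. The vanishing follows from Lemma \ref{lem:cohomology}(1).

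\emph{The term $L_j$ precedes $M_i^-$.} Then $u_i-v_j$ has the form \eqref{eq:square} with $a=b+1$, so its square is $-2$. Hence $\Hom^\bullet(M_i^-,L_j)\simeq H^\bullet(S,L_j\otimes M_i^{-1})=0$.

\emph{The term $M_i^-$ precedes $L_j$.} We must show that $H^\bullet(S,M_i\otimes L_j^{-1}\otimes I_p)=0$. If $(i,j)=(7,6)$, then $u_i-v_j=[F]$. If $i=j$, then $u_i-v_j=f_i$. If $i<j$, then
\[
u_i-v_j=\sum_{k=i}^{j-1}g_k-\sum_{k=i+1}^{j-1}f_k ,
\]
which is isotropic by \eqref{eq:square}. In the last two situations $(u_i-v_j)\cdot F=1$. By Lemma \ref{lem:cohomology}(2), in all three situations $M_i\otimes L_j^{-1}\simeq\cO_S(H)$ for a half-fibre $H$, and its cohomology is spanned by the section defining $H$. The point $p$ does not lie on $H$. Indeed, in the first situation $H$ is a half-fibre of $f$, while $p$ lies on a reduced fibre, and in the other two we use Lemma \ref{lem:general}. So evaluation at $p$ is an isomorphism $H^\bullet(S,\cO_S(H))\to\bC$, as required.
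\end{proof}

\section{Phantom and quasi-phantom categories}

It remains to assemble the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:phantom}
Let $S$ be as in Proposition \ref{prop:dolgachev}, and let $X$ be the associated conic bundle. Then $X$ is a rationally connected, irrational, smooth projective threefold with $H^3(X,\bZ)=0$, and
\[
\Db(X)=\langle\cP,E_1,\dots,E_{24}\rangle
\]
with exceptional objects $E_i$ and a universal phantom $\cP$.
\end{theorem}

\begin{proof}
The geometric statements are Proposition \ref{prop:birational}. In the decomposition of Theorem \ref{thm:kuznetsov}, insert the decomposition of $\Db(S)$ from Proposition \ref{prop:dolgachev} and a full exceptional collection of length $12$ on $R$. The functor $\Theta$ is given by a kernel, so the image of the phantom is again universal.
\end{proof}

\begin{theorem}\label{thm:quasiphantom}
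Let $X$ be the conic bundle associated with an elliptic fibration on a very general Enriques surface, and let $Y$ be its blow-up along the curve $C$ constructed above. Then $Y$ is rationally connected and not stably rational, and
\[
\Db(Y)=\langle\cQ,E_1,\dots,E_{26}\rangle
\]
with exceptional objects $E_i$, where $\HH_\bullet(\cQ)=0$ and $K_0(\cQ)\simeq\bZ/2\bZ$.
\end{theorem}

\begin{proof}
The geometric statements follow from Proposition \ref{prop:birational}. Put $P'=i_*\tau^*N(1)$. Since $\Db(C)=\langle N,N(1)\rangle$, Theorems \ref{thm:blowup} and \ref{thm:kuznetsov} give
\[
\Db(Y)=\langle\Db(S),\ \sigma^*\pi^*\Db(R),\ P,\ P'\rangle
=\langle\cT,\ \bR_P\sigma^*\pi^*\Db(R),\ P'\rangle .
\]
Let $\cQ\subset\cT$ be the right orthogonal of the collection \eqref{eq:collection}. To the right of $\cQ$ we then have $13+12+1=26$ exceptional objects. We have $\HH_\bullet(\cT)=\bC^{13}$, and $K_0(\cT)\simeq\bZ^{13}\oplus\bZ/2\bZ$ by \eqref{eq:K0}. Additivity gives $\HH_\bullet(\cQ)=0$ and $K_0(\cQ)\simeq\bZ/2\bZ$.
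\end{proof}

\subsection{Open problems}\label{sec:open}

\subsubsection{Sarkisov's range}
Sarkisov's own examples satisfy $|4K_R+\Delta|\neq\emptyset$. In our family this holds exactly for $m\geq5$. For these $m$, a Dolgachev surface of type $(2,m)$ has no exceptional collection of length $12$, even numerically \cite{Via}. By Theorem \ref{thm:kuznetsov}, the category $\cA_X$ then has no decomposition into an exceptional collection and a phantom. Theorem \ref{thm:quasiphantom} shows that an obstruction of this kind can disappear after a blow-up.

\begin{question}
For odd $m\geq5$, does some smooth projective model of $X$ have an exceptional collection whose orthogonal is a phantom?
\end{question}

\subsubsection{Orlov's conjecture for threefolds}
A phantom in one decomposition does not rule out a full exceptional collection, as \cite{Kra} shows. A positive answer to the following question would disprove Orlov's conjecture in dimension three.

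\begin{question}
Does the threefold of Theorem \ref{thm:phantom} have a blow-up with a full exceptional collection?
\end{question}

\begin{thebibliography}{BHPV}
\small

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem[AM]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).

\bibitem[BBKS]{BBKS} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BK]{BK} I.~Burban and B.~Kreu{\ss}ler, \emph{On a relative Fourier--Mukai transform on genus one fibrations}, Manuscripta Math. 120 (2006).

\bibitem[BKL]{BKL} S.~Bloch, A.~Kas and D.~Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).

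\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

\bibitem[C\u{a}l]{Cal} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on elliptic threefolds}, J. Reine Angew. Math. 544 (2002).

\bibitem[CD]{CD} F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.

\bibitem[CI]{CI} D.~Chan and C.~Ingalls, \emph{Non-commutative coordinate rings and stacks}, Proc. London Math. Soc. 88 (2004).

\bibitem[CKP]{CKP} I.~Cheltsov, L.~Katzarkov and V.~Przyjalkowski, \emph{Birational geometry via moduli spaces}, arXiv:1405.3374.

\bibitem[CKPZ]{CKPZ} L.~F.~Cavenaghi, L.~Katzarkov, D.~Pomerleano and Z.~Zhang, \emph{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.

\bibitem[CL]{CL} Y.~Cho and Y.~Lee, \emph{Exceptional collections on Dolgachev surfaces associated with degenerations}, Adv. Math. 324 (2018).

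\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GO]{GO} S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).

\bibitem[HP]{HP} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011).

\bibitem[HT]{HT} S.~Hosono and H.~Takagi, \emph{Derived categories of Artin--Mumford double solids}, Kyoto J. Math. 60 (2020).

\bibitem[IK]{IK} C.~Ingalls and A.~Kuznetsov, \emph{On nodal Enriques surfaces and quartic double solids}, Math. Ann. 361 (2015).

\bibitem[Kra]{Kra} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).

\bibitem[Kuz08]{Kuz} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[Kuz09]{KuzHH} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

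\bibitem[LZ]{LZ} X.~Lin and S.~Zhang, \emph{Orlov's rationality conjecture for surfaces}, arXiv:2609.21807.

\bibitem[Moi]{Moi} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).

\bibitem[Sar]{Sar} V.~G.~Sarkisov, \emph{On conic bundle structures}, Math. USSR-Izv. 20 (1983).

\bibitem[SI]{SI} \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Via]{Via} C.~Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, Adv. Math. 305 (2017).

\bibitem[Zag]{Zag} A.~A.~Zagorskii, \emph{Three-dimensional conical fibrations}, Math. Notes 21 (1977).

\end{thebibliography}
\end{document}
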